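\documentclass{amsart}
\usepackage{amssymb, latexsym}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{\bf The True Self-Energy of a Point Charge in Theta Noncommutative Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a point charge in the full nonlinear electrodynamics of $\theta$ noncommutative space, taking the charge density to be the projector on a state of minimal dispersion. We prove that for every charge $q$ there is a static solution with bounded potential and finite total energy, and that it is the unique minimizer of the energy among axially symmetric fields. Its true energy lies strictly below Licht's ``effective'' energy and approaches it for weak charges. For strong charges it grows like $q^{3/2}\log q$, with a coefficient that we determine exactly. At large distances the solution is a Coulomb field together with a magnetic dipole, whose moment is fixed by the energy. No expansion in $\theta$ is made.
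\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}
We work in the noncommutative (NC) geometry whose position operators obey
\begin{equation}
[x^1,x^2]=i\theta,\qquad [x^1,z]=[x^2,z]=0,\qquad \theta>0 .
\end{equation}
Any nonzero constant spatial tensor $\theta^{ij}$ can be rotated to this form. With $b=(x^1+ix^2)/\sqrt{2\theta}$, fields are $z$-dependent operators on the space spanned by the eigenstates $|n\rangle$ of $b^\dag b$, and $\int d^3x$ means $2\pi\theta\int dz\,\Tr$. Electrodynamics in this geometry is a nonlinear gauge theory~\cite{douglas}, with covariant derivative $D_j=\partial_j-ig[A_j,\,\cdot\,]$, where $g>0$. The Gauss law and the field energy are
\begin{equation}\label{E:theory}
\mathbf D\cdot\mathbf E=4\pi\rho,\qquad U=\frac1{8\pi}\int d^3x\,(\mathbf E^2+\mathbf B^2).
\end{equation}

Licht~\cite{licht}, following Colatto et al.~\cite{colatto}, examined the Coulomb field without the nonlinear terms. He found that its expectation value in a minimum dispersion state carries a finite ``effective'' energy, while the true energy of the field operator is infinite. Gaussian sources in linear field equations also appear in~\cite{smailagic}.

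The nonlinear problem has been treated by expansion in $\theta$. Stern~\cite{stern1} solved it to second order away from the charge and left the exact solution as an open question. He later argued from the expansion that the self-energy appears to diverge more severely than in commutative theory~\cite{stern2}. Adorno et al.~\cite{adorno} showed at first order that an extended charge acquires a magnetic moment. Recently Sharapov and Shcherbatov~\cite{sharapov} obtained exact point charge solutions in two space dimensions, with commutators replaced by Poisson brackets. We know of no nonperturbative solution for an electric point charge in the three-dimensional operator theory (\ref{E:theory}), which is the case treated here.

We write $\rho=q\varrho/2\pi\theta$ with $q>0$, and consider the positive, axially symmetric densities
\begin{equation}\label{E:source}
\varrho=\sum_{n\ge0}\varrho_n(z)\,|n\rangle\langle n| ,
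\end{equation}
where the $\varrho_n$ are positive measures on the line with total mass one. By the \emph{point charge} we mean the density of minimal dispersion, $\varrho=|0\rangle\langle0|\,\delta(z)$.

We prove that for every $q$ and every density (\ref{E:source}), the energy has exactly one minimizer, up to gauge, among axially symmetric fields obeying the Gauss law. It is a static solution of all the field equations. Its energy is largest for the point charge, and this largest value $U(q)$ satisfies
\begin{equation}\label{E:main1}
\Big(1-\frac{g^2q^2}{8}\Big)U_E\;\le\;U(q)\;<\;U_E,\qquad U_E=q^2\sqrt{\frac{\pi}{8\theta}} ,
\end{equation}
where $U_E$ is Licht's effective energy. For strong charges the quadratic law fails, and
\begin{equation}\label{E:main2}
U(q)=\frac{\sqrt2}{3}\sqrt{\frac{q^3}{g\theta}}\;\big[\log(gq)+O(1)\big],\qquad gq\to\infty .
\end{equation}
The potential $V$ at the position of the charge and the induced magnetic moment $\mu$ are, for all $q$,
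\begin{equation}\label{E:main3}
V=\frac{dU}{dq},\qquad \mu=g\theta\Big(qV-\frac32U\Big)>0 .
\end{equation}

The field equations are reduced by symmetry in Section (2), and the linearized theory is related to~\cite{licht} in Section (3). The nonlinear solution is constructed in Section (4). In Section (5) we compare different charge densities and locate the origin of Licht's divergence. Eq.~(\ref{E:main1}) is completed in Section (6) and Eq.~(\ref{E:main2}) is proved in Section (7). The two parts of Eq.~(\ref{E:main3}) are derived in Sections (8) and (9).

\section{Axially Symmetric Fields}\label{S:axial}
We measure lengths in units of $\sqrt\theta$ and potentials in units of $1/(g\sqrt\theta)$. The only parameter left is $Q=gq$, and
\begin{equation}\label{E:units}
\mathbf D\cdot\mathbf E=2Q\varrho,\qquad U=\frac{\En}{2g^2\sqrt\theta},\qquad \En=\frac12\int dz\,\Tr(\mathbf E^2+\mathbf B^2).
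\end{equation}
In terms of the covariant coordinates $X^1=x^1+A_2$, $X^2=x^2-A_1$ and $W=(X^1+iX^2)/\sqrt2$, we have
\begin{equation}
D_1=i[X^2,\,\cdot\,],\qquad D_2=-i[X^1,\,\cdot\,],\qquad B_3=[W,W^\dag]-1 .
\end{equation}
A static field has $\mathbf E=-\mathbf D\phi$. In the gauge $A_3=0$, with a prime for $d/dz$, its complete field equations are
\begin{equation}\label{E:full}
\begin{gathered}
-\phi''+[W,[W^\dag,\phi]]+[W^\dag,[W,\phi]]=2Q\varrho,\\
W''+[W,[W,W^\dag]]+[\phi,[\phi,W]]=0,\\
[W,W'^\dag]+[W^\dag,W']=[\phi,\phi'] .
\end{gathered}
\end{equation}
Covariant conservation of the source requires $[\phi,\varrho]=0$.

A field, static or not, is axially symmetric if the $z$ components of $\mathbf A$ and $\mathbf E$ are diagonal and
\begin{equation}
W=\sum_{n\ge1}w_n(z)|n-1\rangle\langle n|,\qquad P\equiv\frac{E_x+iE_y}{\sqrt2}=\sum_{n\ge1}p_n(z)|n-1\rangle\langle n| .
\end{equation}
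This form is familiar from NC monopoles and vortices~\cite{gross,alexanian}. All the operators are band matrices, so their products are defined entry by entry. A diagonal gauge transformation removes $A_3$.

From now on $E_n$ and $B_n$ denote the diagonal entries of the $z$ components of $\mathbf E$ and $\mathbf B$. We put
\begin{equation}
u_n=|w_n|^2=n+v_n,\qquad J_n=2\operatorname{Re}(\bar w_np_n),\qquad u_0=v_0=J_0=0 .
\end{equation}
Then $B_n=v_{n+1}-v_n$. The transverse divergence of $\mathbf E$ is $[W,P^\dag]-[W^\dag,P]$, so the Gauss law becomes
\begin{equation}\label{E:gauss}
E_n'+J_{n+1}-J_n=2Q\varrho_n,\qquad n\ge0 .
\end{equation}
The transverse fields contribute $\int dz\sum(|w_n'|^2+|p_n|^2)$ to $\En$, and
\begin{equation}
|w_n'|^2+|p_n|^2\ge\frac{u_n'^2+J_n^2}{4u_n}.
\end{equation}
Equality holds for $w_n=\sqrt{u_n}$, $p_n=J_n/2w_n$. If $u_n>0$ everywhere, equality forces this choice up to a constant phase, which can be gauged away. It therefore suffices to minimize $\En=\En_e+\En_m$, where
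\begin{equation}\label{E:energy}
\En_e=\int dz\sum_n\Big(\frac{E_n^2}{2}+\frac{J_n^2}{4u_n}\Big),\qquad
\En_m=\int dz\sum_n\Big(\frac{B_n^2}{2}+\frac{u_n'^2}{4u_n}\Big).
\end{equation}
Terms containing $u_n$ are summed over $n\ge1$, and $0/0$ is read as $0$. By a \emph{configuration} we mean a triple $(u,E,J)$ of finite energy, with $u_n\ge0$ locally absolutely continuous, that satisfies Eq.~(\ref{E:gauss}) in the sense of distributions.

In these variables the Gauss law is linear and does not contain $u$. Moreover the energy is convex, because $y^2/u$ is jointly convex in $(y,u)$. This kind of convexity is well known from Thomas--Fermi--von Weizs\"acker theory~\cite{benguria} and from optimal transport~\cite{benamou}.

Write $\Delta\psi_n=\psi_n-\psi_{n-1}$. For $w_n>0$ and diagonal $\phi$, the static condition $\mathbf E=-\mathbf D\phi$ reads
\begin{equation}\label{E:static}
E_n=-\phi_n',\qquad J_n=-2u_n\Delta\phi_n .
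\end{equation}
The first of Eqs.~(\ref{E:full}) is then Eq.~(\ref{E:gauss}). The third holds identically, as does $[\phi,\varrho]=0$. The second is $w_n''+w_n\Delta B_n+w_n(\Delta\phi_n)^2=0$, which after division by $w_n$ becomes
\begin{equation}\label{E:ampere}
\Big(\frac{u_n'}{2u_n}\Big)'+\Delta B_n+S_n=0,\qquad S_n=\frac{u_n'^2+J_n^2}{4u_n^2},\qquad n\ge1 .
\end{equation}

\section{The Linearized Theory}\label{S:linear}
The Weyl symbol of a diagonal operator $\psi$ has the Fourier transform
\begin{equation}\label{E:fourier}
\tilde\psi(\mathbf k)=2\pi\int dz\,e^{-ik_3z}\sum_n\psi_n(z)\,\ell_n,\qquad \ell_n=e^{-t/2}L_n(t),\qquad t=\frac{k_\bot^2}{2},
\end{equation}
where $L_n$ is the Laguerre polynomial. We call $\psi$ a test sequence if it has finitely many nonzero entries, each real, smooth and of compact support. Define
\begin{equation}
\|\psi\|_u^2=\int dz\sum_n\big(\psi_n'^2+2u_n(\Delta\psi_n)^2\big),
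\end{equation}
and write $\|\psi\|_0$ when $u_n=n$. By Plancherel's theorem,
\begin{equation}
\|\psi\|_0^2=\int\frac{d^3k}{(2\pi)^4}\,k^2|\tilde\psi|^2,\qquad \psi_0(0)=\int\frac{d^3k}{(2\pi)^3}\,e^{-t/2}\tilde\psi .
\end{equation}
The symbols of test sequences are dense in the axially symmetric Schwartz functions. Their completion $\Hs$ in the norm $\|\cdot\|_0$ therefore consists of all real axially symmetric symbols with $k\tilde\psi$ square integrable.

Since $\int d^3k\,e^{-t}/k^2=2\pi^2\sqrt{\pi/2}$, the Schwarz inequality gives $\psi_0(0)^2\le\sqrt{\pi/8}\,\|\psi\|_0^2$. The shift $\psi_n(z)\to\psi_{n+m}(z+y)$, $m\ge0$, does not increase $\|\psi\|_0$. Hence
\begin{equation}\label{E:sup}
\sup_{n,z}\psi_n(z)^2\le\sqrt{\pi/8}\;\|\psi\|_0^2 .
\end{equation}
The elements of $\Hs$ are thus bounded, continuous, and vanish as $n+|z|\to\infty$. For any density (\ref{E:source}), the pairing $\langle\varrho,\psi\rangle=\sum_n\int\psi_n\,d\varrho_n$ is a bounded functional on $\Hs$.

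With $W=b$, the Gauss law for the point charge is solved by the element $\phi^0$ of $\Hs$ with
\begin{equation}\label{E:linear}
\tilde\phi^0=\frac{4\pi Q\,e^{-k_\bot^2/4}}{k^2},\qquad \En^0=\frac12\|\phi^0\|_0^2=\sqrt{\frac\pi2}\,Q^2 .
\end{equation}
The symbol of $\phi^0$ is Licht's effective potential at his extreme dispersions $\sigma=0$, $\sigma_p=\theta/2$. In physical units $\En^0$ is the $U_E$ of Eq.~(\ref{E:main1}). (The value $1/(4\sqrt\theta)$ printed in~\cite{licht} lacks a factor $\sqrt{2\pi}$ from a Gaussian integral.) So the effective energy is the true energy of a configuration. That configuration is not a solution, because it violates Eq.~(\ref{E:ampere}).

\section{The Nonlinear Solution}\label{S:exist}
Fix $Q>0$ and a density (\ref{E:source}). Replacing $v_n$ by $\max(v_n,0)$ preserves Eq.~(\ref{E:gauss}) and increases no term of Eq.~(\ref{E:energy}). We may therefore restrict attention to $u_n\ge n$.

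Let $w_n=\sqrt{u_n}$. From $v_n=\sum_{m<n}B_m$ and $0\le w_n-\sqrt n\le v_n/(2\sqrt n)$ we get
\begin{equation}\label{E:apriori}
\int dz\,(w_n-\sqrt n)^2\le\frac{\En}{2},\qquad \int dz\,w_n'^2\le\En .
\end{equation}
On the line $\sup f^2\le\|f\|_{L^2}\|f'\|_{L^2}$, so that
\begin{equation}\label{E:equiv}
n\le u_n\le(1+\sqrt\En)^2\,n .
\end{equation}
The norms $\|\cdot\|_u$ and $\|\cdot\|_0$ are thus equivalent. Pairing Eq.~(\ref{E:gauss}) with a test sequence gives
\begin{equation}\label{E:thomson}
2Q\langle\varrho,\psi\rangle=-\int dz\sum_n(E_n\psi_n'+J_n\Delta\psi_n)\le\En_e+\frac12\|\psi\|_u^2 ,
\end{equation}
and this extends by continuity to all $\psi\in\Hs$.

For given $u$, the Riesz theorem provides $\phi\in\Hs$ whose $u$-scalar product with every $\psi\in\Hs$ is $2Q\langle\varrho,\psi\rangle$. The fields (\ref{E:static}) built from $\phi$ obey the Gauss law, and their electric energy is
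\begin{equation}\label{E:Ee}
\En_e=\frac12\|\phi\|_u^2=Q\langle\varrho,\phi\rangle .
\end{equation}
Eq.~(\ref{E:thomson}) with $\psi=\phi$ shows that this is the least value possible for that $u$, which is Thomson's principle. The case $u_n=n$ shows that configurations exist.

Now take a minimizing sequence with $u_n\ge n$. By Eq.~(\ref{E:apriori}) and a diagonal argument, there is a subsequence along which each $w_n$ converges locally uniformly, while $w_n'$, $E_n$ and $J_n/w_n$ converge weakly in $L^2$. Then $J_n$ converges weakly on bounded intervals, so the limit obeys Eq.~(\ref{E:gauss}). Each term of Eq.~(\ref{E:energy}) is lower semicontinuous under this convergence. By Fatou's lemma for the sum over $n$, the limit is a minimizer.

Suppose two minimizers differ by $\delta E$ and $\delta B$. By convexity their average is a configuration whose energy is lower by at least $\frac18\int dz\sum(\delta E_n^2+\delta B_n^2)$. So $E$ and $B$ are unique. Since $B$ determines $u$, and $E$ determines $J$ through Eq.~(\ref{E:gauss}), the minimizer is unique.

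By uniqueness and Thomson's principle, the minimizer has the form (\ref{E:static}) with $\phi\in\Hs$. Since $u_n\ge1$ for $n\ge1$, we may vary a single $u_n$ by any small smooth function of compact support. This gives Eq.~(\ref{E:ampere}). \emph{The minimizer is therefore a static solution of Eqs.~(\ref{E:full}) with finite total energy.}

Eqs.~(\ref{E:sup}) and (\ref{E:Ee}) give $\sup\phi_n^2\le\sqrt{\pi/8}\cdot2Q\sup|\phi_n|$. The potential is thus a bounded operator, of norm at most $q\sqrt{\pi/2\theta}$ in physical units.

We write $\En(Q)$ for the minimum energy of the point charge. The configuration of Section (3) is not a solution, so it is not the minimizer. Hence $\En(Q)<\En^0$, which is the upper bound in Eq.~(\ref{E:main1}). It also follows that the minimizer has $\En_m>0$.

\section{The Charge Density}\label{S:density}
Let $(u,E,J)$ be the minimizer for the point charge. For $m\ge0$ and real $y$, define a shifted configuration by
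\begin{equation}
(v,E,J)^{(m,y)}_{n+m}(z)=(v,E,J)_n(z-y),\qquad n\ge0,
\end{equation}
with $v$, $E$ and $J$ zero at indices below $m$. It obeys the Gauss law for the density $|m\rangle\langle m|\,\delta(z-y)$. Its energy differs from $\En(Q)$ only in that each denominator $u_n$ has become $u_n+m$. Now $J\not\equiv0$, since $E_0'=2Q\delta(z)$ has no square integrable solution. The shifted energy is therefore strictly less than $\En(Q)$ when $m\ge1$.

Averaging these configurations over $(m,y)$ with the probability measure $d\varrho_m(y)$ gives a configuration for $\varrho$. By Jensen's inequality, the minimum energy $\En_\varrho$ for that density obeys
\begin{equation}
\En_\varrho\le\En(Q).
\end{equation}
Equality requires $m=0$ almost surely and, by strict convexity, that $E^{(0,y)}$ be almost surely independent of $y$. Since $E_0^{(0,y)}$ has its only jump at $z=y$, just one value of $y$ can occur. \emph{The point charge and its translates along the axis are the only densities (\ref{E:source}) of greatest energy.}

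The operator $1/r$ in Section (7) of~\cite{licht} has a different source, namely the operator whose Weyl symbol is $\delta^3(\mathbf x)$. This is a multiple of the parity operator~\cite{royer},
\begin{equation}\label{E:parity}
\varrho_n=2(-1)^n\delta(z),
\end{equation}
and is neither positive nor of trace class. The nonlinear terms do not remove its divergence.

To see this, suppose it had a configuration of finite energy. Eq.~(\ref{E:equiv}), and Eq.~(\ref{E:thomson}) for test sequences, did not use positivity of $\varrho$. Let $\chi$ be smooth and of compact support, with $\chi(0)=1$. Take $\psi_n=N^{-3/4}(-1)^n\chi(\sqrt N z)$ for $n<N$, and $\psi_n=0$ otherwise. Then $\|\psi\|_u$ stays bounded as $N\to\infty$, while $\langle\varrho,\psi\rangle=2N^{1/4}$. This contradicts Eq.~(\ref{E:thomson}). Every axially symmetric field with the source (\ref{E:parity}) therefore has infinite energy.

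\section{Weak Charges}\label{S:weak}
From here on we consider the minimizer for the point charge. We first derive a general lower bound.

Let $\psi\in\Hs$ and let $(\alpha_n)_{n\ge1}$ be a test sequence. We bound $\En_e$ by Eq.~(\ref{E:thomson}), use $u_n'^2/4u_n\ge\alpha_nv_n'-u_n\alpha_n^2$, and integrate by parts. This gives
\begin{equation}
\begin{aligned}
\En(Q)\ge{}&2Q\psi_0(0)-\int dz\sum_n\Big[\frac{\psi_n'^2}{2}+n\big(\alpha_n^2+(\Delta\psi_n)^2\big)\Big]\\
&+\int dz\sum_n\Big[\frac{B_n^2}{2}-v_n\big(\alpha_n'+\alpha_n^2+(\Delta\psi_n)^2\big)\Big].
\end{aligned}
\end{equation}
Choose functions $c_n$, either all nonnegative or zero for all large $n$, with
\begin{equation}\label{E:cond}
c_n\ge\alpha_n'+\alpha_n^2+(\Delta\psi_n)^2,\qquad T_n=\sum_{m>n}c_m,\qquad \int dz\sum_{n\ge0}T_n^2<\infty .
\end{equation}
In either case the double sum $\sum_nc_n\sum_{m<n}B_m$ converges absolutely, and
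\[
\sum v_nc_n=\sum B_nT_n\le\frac12\sum(B_n^2+T_n^2).
\]
Since $v_n\ge0$, we obtain
\begin{equation}\label{E:dual}
\En(Q)\ge2Q\psi_0(0)-\int dz\sum_n\Big[\frac{\psi_n'^2+T_n^2}{2}+n\big(\alpha_n^2+(\Delta\psi_n)^2\big)\Big].
\end{equation}

For weak charges take $\psi=\phi^0$, $\alpha=0$ and $c_n=(\Delta\phi^0_n)^2$. The right side is then $\En^0-\frac12\int dz\sum T_n^2$, and
\begin{equation}
\sum_nT_n^2=\sum_{l,m\ge1}\min(l,m)\,c_lc_m\le\Big(\sum_mmc_m\Big)^2 .
\end{equation}
The transverse Fourier transform of $\phi^0$ is $2\pi Q\,e^{-k_\bot^2/4-k_\bot|z|}/k_\bot$. Plancherel's theorem in the plane gives
\begin{equation}
\sum_mmc_m=\frac{Q^2}{2}h(z),\qquad h(z)=\int_0^\infty k\,dk\;e^{-k^2/2-2k|z|}.
\end{equation}
Since $0\le h\le1$ and $\int h\,dz=\sqrt{\pi/2}$, we find $\En(Q)\ge(1-Q^2/8)\,\En^0$. This completes Eq.~(\ref{E:main1}).

\section{Strong Charges}\label{S:strong}
Put $Q=2\kappa^2$ with $\kappa\ge2$. We bound $\En(Q)$ from both sides, with error terms uniform in $\kappa$. The trial functions come from a self-similar solution of the equations in which $n$ is treated as continuous, but the estimates are made in the discrete theory.

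For the upper bound, define $\eta\in[0,1)$ as a function of $y\ge0$, and a two-component profile $F$, by
\begin{equation}
y=\frac{\eta}{1-\eta^2},\qquad F(y)=(F_1,F_2)=\kappa^2\big(1-\eta^2,\;2(1-\eta)\big).
\end{equation}
Then $dy=(1+\eta^2)(1-\eta^2)^{-2}d\eta$ and $|F_y|^2dy=4\kappa^4(1-\eta^2)^2d\eta$. Integrating over $y>0$,
\begin{equation}\label{E:ints}
\begin{gathered}
\int y^2|F_y|^2dy=\frac43\kappa^4,\qquad \int\frac{|F_y|^2}{4F_1}dy=\frac23\kappa^2,\\
\int|F_y|^2dy\le4\kappa^4,\qquad \int|F|^2dy\le10\kappa^4 .
\end{gathered}
\end{equation}
For $s\ge1$ and $z>0$ let
\begin{equation}
f(s,z)=F\big(z/\omega(s)\big),\qquad \omega(s)=\min(s/\kappa,\sqrt s).
\end{equation}
Set $(v_n,\Psi_n)=f(n,z)$ for $n\ge1$, and $v_0=\Psi_0=0$. Extend $v_n$ evenly and $\Psi_n$ oddly in $z$, and put $E_n=\Psi_{n+1}-\Psi_n$ and $J_n=-\Psi_n'$ for $z\ne0$. Every $\Psi_n$ with $n\ge1$ jumps by $4\kappa^2=2Q$ at $z=0$, so Eq.~(\ref{E:gauss}) holds.

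We estimate the energy in $z>0$. The term $\frac12(E_0^2+B_0^2)$ contributes at most $5\kappa^4\omega(1)=5\kappa^3$. For $n\ge1$ we have $E_n^2+B_n^2\le\int_n^{n+1}|f_s|^2ds$. By Eq.~(\ref{E:ints}), these terms contribute at most
\begin{equation}
\frac23\kappa^4\int_1^\infty\frac{\omega_s^2}{\omega}\,ds=\frac23\kappa^3\log\kappa^2+\frac{\kappa^3}{3}.
\end{equation}
In the remaining terms $|f_z|^2/4u_n$ we use $u_n\ge v_n$ for $n\le\kappa^2$, and $u_n\ge n$ for $n>\kappa^2$. They contribute at most
\begin{equation}
\sum_{n\le\kappa^2}\frac{2\kappa^3}{3n}+\sum_{n>\kappa^2}\frac{\kappa^4}{n^{3/2}}=\frac23\kappa^3\log\kappa^2+O(\kappa^3).
\end{equation}
Adding these, and doubling for $z<0$,
\begin{equation}\label{E:upper}
\En(Q)\le\frac83\kappa^3\log\kappa^2+O(\kappa^3).
\end{equation}

For the lower bound we use Eq.~(\ref{E:dual}). On the half plane $\xi>0$, $\tau\in\mathbb R$, now let
\begin{equation}
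R=\sqrt{\xi^2+4\tau^2},\qquad \eta=\frac{2\tau}{R+\xi}\in(-1,1).
\end{equation}
Their partial derivatives are
\begin{equation}\label{E:derivs}
\eta_\xi=-\frac\eta R,\qquad \eta_\tau=\frac{1-\eta^2}{R},\qquad R_\xi=\frac\xi R=\frac{1-\eta^2}{1+\eta^2},\qquad R_\tau=\frac{4\eta}{1+\eta^2}.
\end{equation}
Fix a smooth cutoff $\chi(R)$, equal to $1$ for $R\le1$ and to $0$ for $R\ge2$, and define
\begin{equation}
\Phi=-\chi\log(R+\xi),\quad a=-\frac{\chi\eta}{R},\quad c=a_\tau+a^2+\Phi_\xi^2,\quad T=\int_\xi^\infty c\,d\xi .
\end{equation}
These functions do not depend on $\kappa$. They and the first derivatives of $\Phi$ are bounded for $R\ge1$ and vanish for $R\ge2$. For $R\le1$, Eq.~(\ref{E:derivs}) gives
\begin{equation}
\Phi_\xi=-\frac1R,\qquad \Phi_\tau=-\frac{2\eta}{R},\qquad c=\frac{2\eta^2(3+\eta^2)}{(1+\eta^2)R^2}=-\frac{\partial}{\partial\xi}\frac{2\eta^2}{R}.
\end{equation}
In this region $T-2\eta^2/R$ therefore depends only on $\tau$. It is bounded, as one sees by evaluating it on $R=1$. Hence, throughout $R\le2$,
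\[
\Phi_\tau^2+T^2=\frac{4\eta^2(1+\eta^2)}{R^2}+O(1/R).
\]
At fixed $\xi$, Eq.~(\ref{E:derivs}) gives $d\tau/R^2=d\eta/[\xi(1+\eta^2)]$, so
\begin{equation}\label{E:slice}
\int d\tau\,(\Phi_\tau^2+T^2)\le\frac{8}{3\xi}+O(1+|\log\xi|),\qquad 0<\xi\le2 .
\end{equation}

With $\xi_n=(n+1)/\kappa^2$ and $\tau=z/\kappa$, we choose
\begin{equation}
\psi_n=\kappa\,\Phi(\xi_n,\tau),\qquad \alpha_n=\kappa\int_{\xi_{n-1}}^{\xi_n}a\,d\xi,\qquad c_n=\int_{\xi_{n-1}}^{\xi_n}c\,d\xi .
\end{equation}
These are test sequences, and $T_n=T(\xi_n,\tau)$. Each interval has length $\kappa^{-2}$, so the Schwarz inequality gives
\begin{equation}
\alpha_n^2+(\Delta\psi_n)^2\le\int_{\xi_{n-1}}^{\xi_n}(a^2+\Phi_\xi^2)\,d\xi .
\end{equation}
Also $\alpha_n'$ is the integral of $a_\tau$ over the same interval. Condition (\ref{E:cond}) therefore holds.

We evaluate the three parts of Eq.~(\ref{E:dual}). The first is
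\begin{equation}
2Q\psi_0(0)=4\kappa^3\log(\kappa^2/2).
\end{equation}
For the second we use Eq.~(\ref{E:slice}) and $\sum_{\xi_n\le2}(1+|\log\xi_n|)=O(\kappa^2)$:
\begin{equation}
\int dz\sum_n\frac{\psi_n'^2+T_n^2}{2}\le\frac\kappa2\sum_{\xi_n\le2}\frac{8}{3\xi_n}+O(\kappa^3)=\frac43\kappa^3\log\kappa^2+O(\kappa^3).
\end{equation}
For the third we use $n\le\kappa^2\xi$ on $[\xi_{n-1},\xi_n]$:
\begin{equation}
\int dz\sum_nn\big(\alpha_n^2+(\Delta\psi_n)^2\big)\le\kappa^3\iint\xi\,(a^2+\Phi_\xi^2)\,d\xi\,d\tau=O(\kappa^3).
\end{equation}
The last integral converges because its integrand is $O(1/R)$ and has bounded support.

The resulting lower bound has the same leading term as Eq.~(\ref{E:upper}). Therefore
\begin{equation}\label{E:strong}
\En(Q)=\frac83\kappa^3\log\kappa^2+O(\kappa^3)=\frac{2\sqrt2}{3}\,Q^{3/2}\big[\log Q+O(1)\big],
\end{equation}
which in physical units is Eq.~(\ref{E:main2}).

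\section{True Potential at Origin}\label{S:origin}
The potential at the position of the charge is the eigenvalue $\phi_0(0)$. In physical units it is $V=\phi_0(0)/(g\sqrt\theta)$.

The function $\En(Q)$ is convex, because the energy is convex and Eq.~(\ref{E:gauss}) is jointly linear in $(E,J,Q)$. Rescaling $E$ and $J$ in the minimizer gives $\En(\lambda Q)\le\En_m+\lambda^2\En_e$, with equality at $\lambda=1$. A convex function touched from above by a smooth one is differentiable at the point of contact, with the same slope. By Eq.~(\ref{E:Ee}),
\begin{equation}\label{E:slope}
\frac{d\En}{dQ}=\frac{2\En_e}{Q}=2\phi_0(0),
\end{equation}
that is, $V=dU/dq$.

By convexity $d\En/dQ$ lies between the difference quotients over $[(1-\epsilon)Q,Q]$ and $[Q,(1+\epsilon)Q]$. We insert Eq.~(\ref{E:main1}) or Eq.~(\ref{E:strong}), take the limit in $Q$, and then let $\epsilon\to0$. The result is
\begin{equation}
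V\sim q\sqrt{\frac{\pi}{2\theta}}\quad(gq\to0),\qquad V\sim\sqrt{\frac{q}{2g\theta}}\,\log(gq)\quad(gq\to\infty).
\end{equation}

\section{The Field at Large Distances}\label{S:far}
We describe the distant field by the behavior of its Fourier transform as $\mathbf k\to0$. On diagonal operators the flat Laplacian is
\[
(\nabla^2\psi)_n=\psi_n''+2(n+1)\Delta\psi_{n+1}-2n\Delta\psi_n .
\]
Put $r_n=v_nv_n'/2u_n$, so that $nu_n'/2u_n=v_n'/2-r_n$. We multiply Eq.~(\ref{E:ampere}) by $n$ and take the difference of consecutive equations. Together with the Gauss law, this gives
\begin{equation}\label{E:poisson}
\begin{aligned}
-(\nabla^2\phi)_n&=2Q\varrho_n+2(Y_{n+1}-Y_n),&\qquad Y_n&=v_n\Delta\phi_n,\\
-(\nabla^2B)_n&=2(Z_{n+1}-Z_n),&\qquad Z_n&=nS_n-r_n',
\end{aligned}
\end{equation}
with $Y_0=Z_0=0$.

Hardy's inequality gives $\sum(v_n/n)^2\le4\sum B_n^2$. Both $\sqrt n\,\Delta\phi_n$ and $v_n'/\sqrt{u_n}$ are square integrable in $(n,z)$, and $u_n\ge n$. It follows that
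\begin{equation}\label{E:sums}
\int dz\sum_{n\ge1}\frac{|Y_n|+|r_n|}{\sqrt n}<\infty,\qquad 0<M\equiv\int dz\sum_{n\ge1}nS_n\le\En .
\end{equation}

By Eq.~(\ref{E:fourier}), a sequence $G_{n+1}-G_n$ with $G_0=0$ has the transform
\begin{equation}\label{E:diff}
2\pi\int dz\,e^{-ik_3z}\sum_{n\ge1}G_nd_n,\qquad d_n=\ell_{n-1}-\ell_n=\frac tn\,e^{-t/2}L^{(1)}_{n-1}(t).
\end{equation}
For fixed $n$, $d_n/t\to1$ as $t\to0$. Also
\begin{equation}
|d_n|\le\min\big(t,\sqrt{t/n}\big).
\end{equation}
The first bound is the inequality $e^{-t/2}|L^{(1)}_{n-1}(t)|\le n$ of~\cite[Eq.~18.14.8]{dlmf}. The second holds because $\sqrt{n/t}\,|d_n|$ is the modulus of $\langle n|e^{-i\mathbf k_\bot\cdot\mathbf x}|n-1\rangle$, a matrix element of a unitary operator.

These bounds justify Eq.~(\ref{E:diff}), as an identity of tempered distributions, by truncation in $n$ whenever $\int dz\sum|G_n|/\sqrt n<\infty$. By dominated convergence, the expression (\ref{E:diff}) is $o(k)$ for $G_n=Y_n$ and for $G_n=r_n$. For $G_n=nS_n$ it is $2\pi t\,(M+o(1))$. Now $\tilde\phi$ and $\tilde B$ are functions, since $\phi\in\Hs$ and $B$ is square integrable. So Eq.~(\ref{E:poisson}) gives, as $\mathbf k\to0$,
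\begin{equation}
\tilde\phi=\frac{4\pi Q}{k^2}+o\Big(\frac1k\Big),\qquad \tilde B=4\pi\,\frac M2\,\frac{k_\bot^2}{k^2}+o(1).
\end{equation}
The first is the Coulomb potential of the whole charge $Q$, with no screening. The second is the $z$ component of the field of a magnetic dipole of moment $M/2$ along the axis.

To evaluate $M$, let $K=\int dz\sum u_nS_n$. The configurations $\big(u(\lambda z),E(\lambda z),\lambda J(\lambda z)\big)$ obey the same Gauss law and have energy $\lambda K+(\En-K)/\lambda$. This is least at $\lambda=1$, so $K=\En/2$. Stationarity under $v_n\to\lambda v_n$, with $E$ and $J$ fixed, gives
\[
2\En_m=\int dz\sum v_nS_n=K-M .
\]
Since $\En_m=\En-Q\phi_0(0)$,
\begin{equation}
M=2Q\phi_0(0)-\frac32\En .
\end{equation}
The physical moment is $\mu=M\sqrt\theta/2g$, and this completes Eq.~(\ref{E:main3}).

For weak charges $\mu\sim g\theta U_E/2$. This is quadratic in the charge and inversely proportional to its size, like the first order result of~\cite{adorno}. For every charge, $M>0$ and $\En_m>0$ together with Eq.~(\ref{E:slope}) imply
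\begin{equation}
\frac32<\frac{d\log U}{d\log q}<2 .
\end{equation}

\section{Conclusions}
In $\theta$ NC geometry, every positive axially symmetric density of finite total charge has a static solution of the full nonlinear equations, with bounded potential and finite true energy. The minimum dispersion state has the largest energy. The infinite energy found in~\cite{licht} belongs to the source (\ref{E:parity}), which is not a positive operator, and for that source the divergence persists in the nonlinear theory.

The effective energy of~\cite{licht} is a strict upper bound on the true energy, and is asymptotically exact for weak charges. A strong charge generates a magnetic field that reduces the growth of the energy from $q^2$ to $q^{3/2}\log q$. No finite order of the weak coupling expansion gives this behavior.

The solution has been characterized by a minimum principle and has not been found in closed form. Its uniqueness is that of a minimizer among axially symmetric fields, and this restriction is essential. Without it, a constant gauge transformation could turn $|0\rangle\langle0|$ into the projector on an arbitrarily spread out state. The symmetry keeps the charge in the state annihilated by the covariant coordinate $W$. We have not studied dynamical stability under perturbations that break the symmetry.

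\end{document}
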